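\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Om}{\mathcal{O}_m}
\newcommand{\Oa}{\mathcal{O}_a}
\newcommand{\pair}{(\mathcal{O}_m,\mathcal{O}_a)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
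\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Existence and uniqueness of norms on incomplete Mackey functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan's bi-incomplete Hoyer--Mazur theorem constructs norm functors on incomplete Mackey functors from a compatible pair of indexing categories, and identifies the resulting equivariant commutative monoids with Tambara functors. We decide whether the hypothesis is needed and whether the choice of norms matters. For semi-Mackey functors over any finite group, norms exist if and only if the pair is compatible, and norms preserving sifted colimits are unique.

For Mackey functors, each of these statements holds for all pairs if and only if the group is solvable. Every nonsolvable group has an incompatible pair which carries norms, as well as norms on its ordinary Mackey functors whose commutative monoids are not Tambara functors.
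\end{abstract}

\maketitle

\section{Introduction}

The norm of Hill, Hopkins, and Ravenel \cite{HHR} has an algebraic counterpart, a strong symmetric monoidal functor $N_K^H$ from $K$-Mackey functors to $H$-Mackey functors. These functors were built by Mazur for cyclic $p$-groups and by Hoyer for all finite groups \cite{Mazur,HM,Hoyer}. They form an equivariant symmetric monoidal structure in the sense of Hill and Hopkins \cite{HiHo}, and the Hoyer--Mazur theorem says that its commutative monoids are the Tambara functors.

Blumberg and Hill \cite{BH} studied Tambara functors whose norms and transfers are limited to two indexing categories $\Om$ and $\Oa$. For bispans to compose, the pair $\pair$ must satisfy a condition called \emph{compatibility}. Chan \cite{Chan} proved their conjecture that, for a compatible pair, the $\Oa$-Mackey functors have an $\Om$-symmetric monoidal structure whose commutative monoids are the $\pair$-Tambara functors. Spitz \cite{Spitz} has since extended the underlying comparison of norms to locally cartesian closed categories, and Cnossen, Haugseng, Lenz, and Linskens \cite{CHLL} have proved a homotopy coherent Hoyer--Mazur theorem.

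All of these results concern one construction, which extends coinduction of finite $G$-sets. However, the notion of an $\Om$-symmetric monoidal structure on $\Oa$-Mackey functors makes sense for every pair and makes no reference to coinduction. One would like to know that such a structure exists only for compatible pairs, and that there is only one, so that Tambara functors are determined by the box product alone. Our first theorem proves this before group completion. We call a structure \emph{continuous} if its norms preserve sifted colimits, as Chan's do.

\begin{introthm}[Proved in Section \ref{sec:semi}]\label{thm:A}
Let $G$ be any finite group and $\pair$ any pair of indexing categories. The semi-$\Oa$-Mackey functors admit an $\Om$-symmetric monoidal structure if and only if the pair is compatible. In that case there is exactly one continuous structure, up to unique isomorphism, and its commutative monoids are the semi-$\pair$-Tambara functors.
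\end{introthm}

After group completion the answer depends on the group.

\begin{introthm}[Proved in Section \ref{sec:exotic}]\label{thm:B}
For a finite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is solvable.
\item For every pair $\pair$, the $\Oa$-Mackey functors admit an $\Om$-symmetric monoidal structure if and only if the pair is compatible.
\item For every compatible pair, the continuous $\Om$-symmetric monoidal structure on $\Oa$-Mackey functors is unique up to isomorphism.
\item For every compatible pair and every continuous structure, the $\Om$-commutative monoids are the $\pair$-Tambara functors, by an equivalence preserving underlying Mackey functors.
\end{enumerate}
\end{introthm}

The positive statements hold more generally for any $G$ and any $\Om$ with no nontrivial norm into a perfect subgroup (Theorem \ref{thm:rigid}). For ordinary Mackey functors this condition on $\Om$ is also necessary for uniqueness (Proposition \ref{prop:blockwise}). For $A_5$ and the other minimal simple groups, we determine exactly which pairs carry norms (Theorem \ref{thm:minimal}). For example, one can delete the transfer from $D_{10}$ to $A_5$ and still have \emph{all} norms, although the only indexing category compatible with all norms is the complete one. For a general nonsolvable group we do not classify the incompatible pairs which carry norms, or the exotic structures.

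Uniqueness of norms was previously known when their behavior on finite $G$-sets is prescribed. This is done either through Nardin's distributivity condition \cite{Nardin,HJS} or through a normed functor out of finite $G$-sets \cite[Section 5.3]{CHLL}. Our main task is to show that this behavior is automatic. The norm of a represented functor is a coalgebra, and we show that it is spanned by its obvious grouplike elements. For semi-Mackey functors we do so by counting, and for Mackey functors by congruences between marks.

Two other results are close to ours. Compatibility is necessary for a pairing of $N_\infty$-operads \cite{CCM}; there the distributive law is part of the data. Naumann, Pol, and Ramzi \cite{NPR} showed that normed separable algebras in compact $G$-spectra come from finite $G$-sets when $G$ is solvable, and gave counterexamples for nonsolvable groups. They keep the usual norms fixed, but they find the same dividing line. Our exotic structures use Dress's idempotents \cite{Dress}, whose interaction with the usual norms was determined by B\"ohme \cite{Boehme}.

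Sections \ref{sec:mackey} and \ref{sec:structures} fix definitions and attach a comparison map to any system of norms. Section \ref{sec:distributive} shows that invertibility of this map forces both compatibility and uniqueness. We prove invertibility for semi-Mackey functors in Section \ref{sec:semi}, and study it for Mackey functors in Section \ref{sec:solvable}. The exotic structures are built in Section \ref{sec:exotic}, using two lemmas proved in Section \ref{sec:technical}.

\section{Indexing Categories and Mackey Functors}\label{sec:mackey}

This section is review. The group $G$ and all $G$-sets are finite, and $1$ denotes the trivial subgroup.

An \emph{indexing category} $\cO$ is a wide subcategory of $\Set^G$ which is stable under pullback and has finite coproducts, computed in $\Set^G$. It contains all injections. Write $K\to_{\cO}H$ if $K\le H$ and $G/K\to G/H$ lies in $\cO$. This identifies indexing categories with \emph{transfer systems}: partial orders on subgroups which refine inclusion and are closed under conjugation and under intersection with a subgroup \cite{BBR,Rubin}. The largest indexing category is $\cO^{gen}=\Set^G$. The smallest, $\cO^{tr}$, consists of the maps which are injective on each orbit, and we call these \emph{fold maps}. For a pair $\pair$ we write $\to_m$ and $\to_a$.

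For $f\colon X\to Y$, let $f^*$ be pullback of $G$-sets and let $\Pi_f$ be its right adjoint. The pair $\pair$ is \emph{compatible} if $\Pi_fZ\to Y$ lies in $\Oa$ whenever $f\in\Om$ and $Z\to X$ lies in $\Oa$.

\begin{lem}[cf.\ \cite{BH}]\label{lem:between}
If $\pair$ is compatible, $J\to_mL$, and $J\le K\le L$, then $K\to_aL$.
\end{lem}
\begin{proof}
The characteristic function of $K$ is a point of $\Map_J(L,\{0,1\})$ with stabilizer $K$.
\end{proof}

Let $\cA(X)$ be the category of $G$-sets over $X$, with morphisms the isomorphism classes of spans $Z\leftarrow V\to W$ over $X$ whose right leg lies in $\Oa$. Let $\cM_{\NN}(X)$ be the category of product preserving functors $\cA(X)\to\Set$, and let $\cM_{\ZZ}(X)$ be the subcategory of group complete ones. For $X=G/H$ these are the incomplete semi-Mackey and Mackey functors for $H$. We write $\cM=\cM_k$, where $k$ is $\NN$ or $\ZZ$.

Let $A_Z\in\cM(X)$ be the represented functor, group completed if $k=\ZZ$, so that $\Hom(A_Z,M)=M(Z)$. A map $h\colon W\to Z$ over $X$ gives an element $[h]\in A_Z(W)$, or equivalently a morphism $h_*\colon A_W\to A_Z$. If $h\in\Oa$ it also gives $h^!\colon A_Z\to A_W$. The box product has unit $\one=A_X$ and satisfies $A_Z\bx A_W=A_{Z\times_XW}$. We write $A(W)=\one(W)$ for the Burnside semiring or ring of $\Oa$-maps to $W$. A map $g\colon X'\to X$ gives a strong symmetric monoidal restriction functor $g^*$, with $(g^*M)(W)=M(W)$ and $g^*A_Z=A_{g^*Z}$.

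We use the following standard facts.

\begin{enumerate}
\item[(M1)] $\cM(X)$ is the free completion under sifted colimits of the full subcategory on the $A_Z$, and also of the category $\cP(X)$ of their retracts \cite{ARV}.

\item[(M2)] Every element of $(M\bx M')(W)$ is a sum of transfers $\tr(a\bx b)$, where $a\in M(V)$, $b\in M'(V)$, and $V\to W$ is an $\Oa$-map from an orbit.

\item[(M3)] $A_Z(W)$ is free over $k$ on the spans $Z\leftarrow V\to W$ with $V$ an orbit and right leg in $\Oa$. For an orbit $\Omega$ over $X$, let $Z(\Omega)$ be the set of maps $\Omega\to Z$ over $X$. The \emph{mark}
\[
\varphi^\Omega\colon A_Z(\Omega)\to k[Z(\Omega)]
\]
sends $[h]$ to $h$ and kills transfers from orbits mapping non-invertibly to $\Omega$. By Burnside's theorem, an element of $A_Z(W)$ is determined by the marks of its restrictions to all orbits over $W$. This remains true in the larger module spanned by all spans.

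\item[(M4)] For $k=\ZZ$, the \emph{geometric fixed points} $\Phi^\Omega M$ are the quotient of $M(\Omega)$ by the transfers from orbits mapping non-invertibly to $\Omega$. The functor $\Phi^\Omega$ preserves colimits and is strong symmetric monoidal, and $\varphi^\Omega$ induces $\Phi^\Omega A_Z\cong\ZZ[Z(\Omega)]$. If $\Phi^\Omega M=0$ for all $\Omega$, then $M=0$, by induction on the order of the stabilizer.
\end{enumerate}

\section{Symmetric Monoidal Structures}\label{sec:structures}

We use the coherent form of equivariant symmetric monoidal categories, as in \cite{BaHo,CHLL}. Let $\Span_{\cO}$ be the $(2,1)$-category of $G$-sets, spans with right leg in $\cO$, and isomorphisms of spans.

\begin{defn}
An \emph{$\cO$-normed category} is a pseudofunctor $\cC\colon\Span_{\cO}\to\mathrm{Cat}$ taking finite disjoint unions to products.
\end{defn}

Thus $\cC$ has restrictions $g^*$ for all maps, norms $f_\otimes$ for $f\in\cO$, and coherent composition and base change isomorphisms. Norms along fold maps make each $\cC(X)$ symmetric monoidal, and all the functors $g^*$ and $f_\otimes$ are then strong symmetric monoidal. Restrictions and box products make $\cM$ an $\cO^{tr}$-normed category.

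We will twice use a consequence of the universal property of localization. Suppose each $\cC(X)$ has a reflective subcategory, compatibly with disjoint unions, and that restrictions and norms preserve the maps inverted by the reflections. Then these subcategories form an $\cO$-normed category.

\begin{defn}\label{defn:structure}
An \emph{$\Om$-symmetric monoidal structure} on $\cM$, or simply a \emph{structure}, is an extension of $\cM$ to an $\Om$-normed category. It is \emph{continuous} if its norms preserve sifted colimits. An \emph{isomorphism} of structures is a family of natural isomorphisms $f_\otimes\cong f'_\otimes$ which respects composition and base change and is the identity for fold maps.

An \emph{$\Om$-commutative monoid} is an object $R\in\cM(G/G)$, with restrictions $R_X\in\cM(X)$, together with maps $\mu_f\colon f_\otimes R_X\to R_Y$ for $f\colon X\to Y$ in $\Om$ which respect identities, composition, and base change.
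\end{defn}

\begin{remark}
Definition 5.1 of \cite{Chan} lists the same isomorphisms without their coherence conditions, which Chan's norms satisfy. Coherence is needed for any converse, since it is what makes $G$ permute the tensor factors underlying $N_1^GM$. Without it one could take the norm of an abelian group $M$ to be the constant $C_2$-coefficient system $M\otimes M$ with trivial action.
\end{remark}

Fix a structure and a map $f\colon X\to Y$ in $\Om$. For $W$ over $Y$, an element of $M(f^*W)$ is a map from $\one$ to the restriction of $M$ to $f^*W$. Applying the norm along $f^*W\to W$, followed by base change, gives a function
\[
n_f\colon M(f^*W)\to(f_\otimes M)(W).
\]
By the pseudofunctor axioms, $n_f$ is natural in $M$, commutes with restriction in $W$ and with base change in $f$, and satisfies $n_{gf}=n_gn_f$. For a fold map it is the external product. Taking $M=\one$ and $W=Y$ gives $n_f\colon A(X)\to A(Y)$, the effect of $f_\otimes$ on endomorphisms of the unit.

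\begin{defn}
For $Z$ over $X$, let $\ev\colon f^*\Pi_fZ\to Z$ be the counit. The \emph{comparison map}
\[
\theta=\theta_f\colon A_{\Pi_fZ}\to f_\otimes A_Z
\]
is the map classified by $n_f[\ev]$. The structure is \emph{distributive} if $\theta$ is invertible for all $f$ and $Z$.
\end{defn}

The name follows Nardin's related condition \cite{Nardin}. We identify a map $s\colon W\to\Pi_fZ$ with its adjoint $f^*W\to Z$, so that $\theta[s]=n_f[s]$. It follows from the properties of $n_f$ that $\theta$ is natural for maps of $G$-sets over $X$, commutes with base change, and satisfies $\theta_{gf}=g_\otimes(\theta_f)\theta_g$. For a fold map, $\theta$ is the usual isomorphism between a box product of represented functors and the functor represented by the product.

The following notation is used in Sections \ref{sec:distributive}--\ref{sec:solvable}. Put $C=f_\otimes A_Z$. The maps $Z\to Z\times_XZ$ and $Z\to X$ make $A_Z$, and hence $C$, a cocommutative coalgebra. We write $\Delta$ and $\epsilon$ for its comultiplication and counit. Let $S$ be the set of sections of $Z\to X$. Each $s\in S$ is injective, so we may define
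\[
\sigma_s=f_\otimes(s_*)=\theta[s]\colon\one\to C,\qquad \chi_s=f_\otimes(s^!)\colon C\to\one .
\]

\begin{lem}\label{lem:sections}
We have $(\id\bx\chi_s)\Delta=\sigma_s\chi_s$ and $\chi_s\sigma_s=\id$. For $s\ne t$, the map $\chi_s\sigma_t$ factors through $f_\otimes A_{X_0}$ for a proper $G$-subset $X_0\subset X$. If $Y$ is an orbit, then $\Pi_fX_0=\emptyset$.
\end{lem}
\begin{proof}
Composing spans gives $(\id\bx s^!)\Delta=s_*s^!$, and shows that $s^!t_*$ is the composite $\one\to A_{X_0}\to\one$, where $X_0$ is the equalizer of $s$ and $t$. Now apply $f_\otimes$. If $Y$ is an orbit and $X_0\neq X$, then $X_0$ misses a point in every fiber of $f$, so $\Pi_fX_0$ is empty.
\end{proof}

\section{Distributive Structures and Tambara Functors}\label{sec:distributive}

Here $k$ is either $\NN$ or $\ZZ$. Distributivity determines the norms of the objects $A_Z$. We show that it also determines the norms of all maps between them. We identify $f_\otimes A_Z$ with $A_{\Pi_fZ}$ by $\theta$.

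\begin{lem}\label{lem:marks}
Suppose the structure is distributive, and let $f\colon X\to Y$ be in $\Om$ with $Y$ an orbit.
\begin{enumerate}
\item For $x\in A_{\Pi_fZ}(Y)$ and $s\in S$, the coefficient of $s$ in $\varphi^Y(x)$ is $\varphi^Y(\chi_sx)$.
\item For $a\in A(X)$ we have $\varphi^Y(n_fa)=\prod_\Omega\varphi^\Omega(a|_\Omega)$, where $\Omega$ runs over the orbits of $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Both sides of (1) are additive and vanish on proper transfers. They agree on $[t]$ for $t\in S$ by Lemma \ref{lem:sections}, since $A_\emptyset=0$.

For (2), factoring $f$ through a fold map reduces us to the case where $X$ is an orbit. Put $\psi=\varphi^Yn_f$. For any $\beta\colon\one\to A_Z$, the number $\psi(\epsilon\beta)$ is the sum of the coefficients of $\varphi^Y(f_\otimes\beta)$. By (1),
\[
\psi(\epsilon\beta)=\sum_{s\in S}\psi(s^!\beta).
\]
Taking $Z=\emptyset$ and $Z=X\amalg X$ shows that $\psi$ is additive. Taking $\beta=q^!$, for a non-invertible $\Oa$-map $q\colon Z\to X$ from an orbit, shows that $\psi$ kills the class of $q$. As $\psi(1)=1$, we get $\psi=\varphi^X$.
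\end{proof}

\begin{proposition}\label{prop:unique}
If a distributive structure exists, then $\pair$ is compatible. Between any two continuous distributive structures there is a unique isomorphism.
\end{proposition}
\begin{proof}
Let $\alpha\colon A_Z\to A_{Z'}$ be a map in $\cM(X)$. By (M3), the map $f_\otimes\alpha\colon A_{\Pi_fZ}\to A_{\Pi_fZ'}$ is determined by the marks of the elements $(f_\otimes\alpha)[s]$, for maps $s$ from orbits to $\Pi_fZ$. To compute one of these, change base so that the orbit is $Y$. By Lemma \ref{lem:marks}, the coefficient of a section $t$ of $Z'$ in this mark is
\begin{equation}\label{eq:coefficient}
\varphi^Y\bigl(n_f(t^!\alpha s_*)\bigr)=\prod_{\Omega\subset X}\varphi^\Omega\bigl((t^!\alpha s_*)|_\Omega\bigr).
\end{equation}

Take $\alpha=q^!\colon\one\to A_{Z'}$ for a map $q\colon Z'\to X$ in $\Oa$. Since $t^!q^!=\id$, all the coefficients \eqref{eq:coefficient} equal $1$. So $f_\otimes(q^!)\in A_{\Pi_fZ'}(Y)$ has the same marks as the span $\Pi_fZ'=\Pi_fZ'\to Y$. By (M3) it equals this span, whose right leg therefore lies in $\Oa$. This proves compatibility.

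The right side of \eqref{eq:coefficient} does not depend on the structure. Hence, for two distributive structures, $\theta'\theta^{-1}\colon f_\otimes A_Z\to f'_\otimes A_Z$ is natural for all maps between the $A_Z$. By the properties of $\theta$, it respects base change and composition and is the identity for fold maps. If both structures are continuous, it extends uniquely to an isomorphism of structures by (M1). Conversely, any isomorphism of structures commutes with the functions $n_f$, hence with $\theta$, so it is this one.
\end{proof}

The next result is Chan's theorem \cite[Theorem 8.4]{Chan}; see \cite{CHLL} for its coherent form. We include a short proof in the language of Definition \ref{defn:structure}, based on the same Kan extension.

\begin{thm}[Chan]\label{thm:chan}
If $\pair$ is compatible, then $\cM_k$ has a continuous distributive structure. Its commutative monoids are the semi-$\pair$-Tambara functors if $k=\NN$, and the $\pair$-Tambara functors if $k=\ZZ$.
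\end{thm}
\begin{proof}
Let $f\in\Om$, and let $h\colon Z'\to Z$ be an $\Oa$-map over $X$. Then $\Pi_fh$ is the dependent product of $\ev^*h$ along $f^*\Pi_fZ\to\Pi_fZ$, so it lies in $\Oa$. The slice categories $\Set^G_{/X}$ form an $\Om$-normed category under $g^*$ and $\Pi_f$, and these functors preserve pullbacks and $\Oa$-maps. Passing to spans and applying (M1) gives a continuous structure on $\cM_{\NN}$. Here $f_\otimes$ is left Kan extension along $\Pi_f$, and $\theta$ is the identity.

A map $\mu_f\colon f_\otimes R_X\to R_Y$ is therefore a family of functions $\nu_Z\colon R(Z)\to R(\Pi_fZ)$, natural in $Z\in\cA(X)$. By the adjunction $f^*\dashv\Pi_f$, families $\nu_Z$ commuting with restrictions correspond to families $N_W\colon R(f^*W)\to R(W)$ commuting with restrictions, via $\nu_Z=N_{\Pi_fZ}\circ\ev^*$. Compatibility of the $\mu_f$ with base change says that $N_W$ depends only on the map $f^*W\to W$. Compatibility with identities and composition says that these norm maps are functorial. Naturality of $\nu$ for the transfer along $h$ is the exponential formula for the transfer along $\ev^*h$ and the norm along $f^*\Pi_fZ\to\Pi_fZ$. Every exponential formula occurs, by taking $Z=X$. These are the defining relations of a semi-Tambara functor.

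Group completion is the functor $-\bx\one^+$, where $\one^+$ is the Burnside Mackey functor, an idempotent algebra in $\cM_\NN$. It is a Tambara functor \cite{Tambara,BH}, so there is an algebra map $f_\otimes\one^+\to\one^+$. Since $f_\otimes\one^+$ is also an idempotent algebra, the map $\one^+\to f_\otimes\one^+\bx\one^+$ is invertible. Hence $f_\otimes M\to f_\otimes(M\bx\one^+)$ is inverted by group completion. The structure thus descends to $\cM_\ZZ$, where it is again continuous and distributive. By adjunction, its monoids are the group complete monoids in $\cM_\NN$.
\end{proof}

\section{Norms of Semi-Mackey Functors}\label{sec:semi}

In this section $k=\NN$. The key point is that an element of a Burnside semiring is an actual $G$-set, so its cardinality controls it.

\begin{thm}\label{thm:semi}
For every finite group $G$ and every pair $\pair$, every structure on $\cM_\NN$ is distributive.
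\end{thm}
\begin{proof}
Fix $f$ and $Z$, and put $C=f_\otimes A_Z$. For an orbit $\Omega$ over $Y$ and $c\in C^{\square r}(\Omega)$, the element $\epsilon^{\square r}(c)\in A(\Omega)$ is a $G$-set over $\Omega$. Let the \emph{size} $|c|$ be the cardinality of its fiber. Size is additive, multiplicative for $\bx$, preserved by $\Delta$, and multiplied by the degree under a transfer. An element of $A(\Omega)$ of size $0$ is $0$, and one of size $1$ is $1$.

Choose a map $G/1\to\Omega$ and write $\bar c$ for the restriction of $c$ along it. Over $G/1$ the map $f$ becomes a fold map, so $\theta$ identifies $C^{\square r}(G/1)$ with $\NN[S_0^r]$, where $S_0=(\Pi_fZ)(G/1)$. The size of $c$ is the sum of the coefficients of $\bar c$. By Lemma \ref{lem:sections}, over $G/1$ each map $\chi_s$ extracts the coefficient of $s$.

\emph{Step 1: if $c\in C(\Omega)$ has size $0$, then $c=0$.} Let $m\colon C\bx C\to C$ be the norm of $d^!$, where $d\colon Z\to Z\times_XZ$ is the diagonal, and put $\delta=\epsilon m$. Composing spans and applying $f_\otimes$ gives
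\[
m\Delta=\id,\qquad m=(\id\bx\delta)(\Delta\bx\id)=(\delta\bx\id)(\id\bx\Delta).
\]
If $|b|=0$, then $\bar b=0$. So $\delta(a\bx b)$ has size $0$, and hence vanishes, for every $a$. The same holds for all restrictions of $b$. By (M2) and the first formula for $m$, we get $m(a\bx b)=0$. The second formula gives the same conclusion when $|a|=0$. Now write $\Delta c=\sum\tr(a_j\bx b_j)$. Each term has a factor of size $0$, so $c=m\Delta c=0$.

\emph{Step 2: if $c\in C(\Omega)$ has size $1$, then $c$ lies in the image of $\theta$.} Here $\bar c$ is a single point of $S_0$. It is fixed by the automorphisms of $G/1$ over $\Omega$, so it descends to a map $s\colon\Omega\to\Pi_fZ$. Change base so that $Y=\Omega$. By Step 1 and (M2), $\Delta c=a\bx b$ with $|a|=|b|=1$, and restricting to $G/1$ gives $\bar b=\bar c$. Both $\epsilon(b)$ and $\chi_s(b)$ have size $1$, so both equal $1$. Therefore
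\[
c=(\id\bx\epsilon)\Delta c=(\id\bx\chi_s)\Delta c=\sigma_s\chi_s(c),
\]
which lies in the image of $\theta$.

\emph{Step 3: $\theta$ is surjective.} Let $c\in C(\Omega)$ and put $r=|c|+1$. Write the $r$-fold comultiplication of $c$ as $\sum_j\tr(c_{j1}\bx\cdots\bx c_{jr})$, with every $c_{ji}$ nonzero. By Step 1 all $|c_{ji}|\ge1$, and we have $\sum_j\prod_i|c_{ji}|\le|c|$. Hence fewer than $r$ of the elements $c_{ji}$ have size at least $2$. So for some $i$ we have $|c_{ji}|=1$ for all $j$. Applying $\epsilon$ in every other position gives $c=\sum_j\tr(u_jc_{ji})$, with each $u_j$ in a Burnside semiring. By Step 2, this lies in the image of $\theta$.

\emph{Step 4: $\theta$ is injective.} Change base so that $Y$ is an orbit. For sections $s\ne t$, the element $\chi_s\sigma_t\in A(Y)$ has size $0$, so it vanishes. As in Lemma \ref{lem:marks}(1), the coefficient of $s$ in $\varphi^Y(x)$ is then $\varphi^Y(\chi_s\theta x)$. Thus $\theta x$ determines all the marks of $x$, and (M3) applies.
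\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine Theorem \ref{thm:semi}, Proposition \ref{prop:unique}, and Theorem \ref{thm:chan}.
\end{proof}

\section{Norms of Mackey Functors}\label{sec:solvable}

From now on $k=\ZZ$. Counting is no longer available, and we replace it with congruences. Fix a structure on $\cM$.

\begin{defn}
A subgroup $L$ is \emph{regular} if, for $Y=G/L$, the map
\[
\Phi^Y\theta\colon\ZZ[S]\to\Phi^Yf_\otimes A_Z
\]
is bijective for every $f\colon X\to Y$ in $\Om$ and every $Z$ over $X$.
\end{defn}

Regularity is a form of the familiar formula $\Phi^LN_K^L\cong\Phi^K$. If no proper subgroup $K$ has $K\to_mL$, then every such $f$ is a fold map, so $L$ is regular. In particular the trivial subgroup is regular.

\begin{proposition}\label{prop:step}
If $L$ has a regular normal subgroup $L'$ of prime index $p$, then $L$ is regular.
\end{proposition}
\begin{proof}
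Put $Y=G/L$, $\Omega=G/L'$, and $C=f_\otimes A_Z$. Let $S'=(\Pi_fZ)(\Omega)$. The group $\Gamma\cong L/L'$ of automorphisms of $\Omega$ over $Y$ acts on $S'$, with fixed set $S$. As $L'$ is regular, $\theta$ gives a $\Gamma$-equivariant isomorphism $\ZZ[S']\cong\Phi^\Omega C$. Under it, $\Phi^\Omega\epsilon$ is the sum of the coefficients. By Lemma \ref{lem:sections}, applied over $\Omega$, and the regularity of $L'$, the map $\Phi^\Omega\chi_s$ extracts the coefficient of $s$.

Let $c\in C(Y)$ and put
\[
u=\epsilon(c)-\sum_{s\in S}\chi_s(c)\in A(Y).
\]
The image $\sum c_t\,t$ of $c$ in $\ZZ[S']$ is $\Gamma$-invariant. Therefore $\varphi^\Omega(u|_\Omega)=\sum_{t\in S'\setminus S}c_t$ is divisible by $p$. The marks of a virtual $L$-set at $L$ and $L'$ agree modulo $p$, so $\varphi^Y(u)$ is divisible by $p$ as well.

Now let $D=\Phi^YC$, a coalgebra over $\ZZ$, and keep the names $\epsilon,\sigma_s,\chi_s$ for the induced maps. We have shown that $\lambda=\epsilon-\sum_s\chi_s$ lies in $p\Hom(D,\ZZ)$. The group $\Hom(D,\ZZ)$ is a ring under convolution, with unit $\epsilon$. An idempotent of this ring which is divisible by $p$ is divisible by every power of $p$, and so is zero.

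If $S$ is empty, then $\lambda=\epsilon$ is idempotent. So $\epsilon=0$, and hence $D=0$. This applies in particular when $Z$ is a proper $G$-subset of $X$.

For general $Z$, Lemma \ref{lem:sections} now shows that $\chi_s\sigma_t=0$ after applying $\Phi^Y$, whenever $s\ne t$. The convolution product of $\chi_s$ and $\chi_t$ is $\chi_s\sigma_t\chi_t$, so the $\chi_s$ are orthogonal idempotents. Thus $\lambda$ is idempotent, and hence zero. Finally,
\[
\id_D=(\id\otimes\epsilon)\Delta=\sum_s(\id\otimes\chi_s)\Delta=\sum_s\sigma_s\chi_s.
\]
So the maps $\chi_s$ provide an inverse to $\Phi^Y\theta=(\sigma_s)_{s\in S}$.
\end{proof}

\begin{thm}\label{thm:rigid}
Let $G$ be any finite group. A structure on $\cM_\ZZ$ is distributive if and only if every perfect subgroup is regular.

In particular, suppose there is no relation $K\to_mQ$ with $Q$ perfect and $K\ne Q$. Then, for every $\Oa$, a structure exists if and only if $\pair$ is compatible. In that case there is exactly one continuous structure, up to unique isomorphism, and its commutative monoids are the $\pair$-Tambara functors.
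\end{thm}
\begin{proof}
In a distributive structure every subgroup is regular. Conversely, suppose the perfect subgroups are regular. Any other subgroup has a normal subgroup of prime index, so all subgroups are regular by Proposition \ref{prop:step} and induction. By base change, $\Phi^\Omega\theta$ is then bijective for every orbit $\Omega$ over the target of $f$. The cokernel of $\theta$ vanishes by (M4). An element of the kernel has all of its marks zero, so it vanishes by (M3).

The hypothesis in the second part makes every perfect subgroup regular in every structure. Now apply Proposition \ref{prop:unique} and Theorem \ref{thm:chan}.
\end{proof}

\section{Exotic Norms for Nonsolvable Groups}\label{sec:exotic}

We give two constructions. The first breaks uniqueness, and the second produces norms for an incompatible pair. A superscript $gen$ indicates that all transfers are allowed.

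Let $L^\infty$ be the last term of the derived series of $L$. Dress \cite{Dress} showed that, for each perfect $Q\le G$, the Burnside ring of $G$ has an idempotent $e_Q$ whose mark at $L$ is $1$ if $L^\infty$ is conjugate to $Q$, and $0$ otherwise. These idempotents split $\cM^{gen}(X)$ as a product over the conjugacy classes of perfect subgroups. Put $e=e_1$. Its marks vanish at nonsolvable subgroups, so it is a linear combination of orbits with solvable stabilizers.

Let $\cS_G(X)=e\cM^{gen}(X)$. In the structure of Theorem \ref{thm:chan} we have $f_\otimes(eM)=n_f(e)f_\otimes M$. Lemma \ref{lem:marks}(2) shows that $e\,n_f(e)=e$; compare \cite{Boehme}. Hence $\cS_G$ inherits the structure of an $\cO^{gen}$-normed category, with continuous norms $e f_\otimes$.

The following is a monoidal form of a decomposition of Th\'evenaz and Webb \cite{TW}. We prove it in Section \ref{sec:technical}.

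\begin{lem}\label{lem:blocks}
Let $Q$ be perfect and put $W_Q=N_G(Q)/Q$. The functor $Z\mapsto Z^Q$ induces symmetric monoidal equivalences $e_Q\cM^{gen}(X)\simeq\cS_{W_Q}(X^Q)$, compatible with restriction in $X$.
\end{lem}

\begin{proposition}\label{prop:blockwise}
Suppose that $K\to_mQ$, with $Q$ perfect and $K\neq Q$. Then $\cM^{gen}$ has a continuous $\Om$-symmetric monoidal structure with a commutative monoid whose Mackey functor underlies no $(\Om,\cO^{gen})$-Tambara functor. In particular, this structure is not isomorphic to that of Theorem \ref{thm:chan}.
\end{proposition}
\begin{proof}
Taking fixed points preserves pullbacks and disjoint unions. Therefore
\[
X\longmapsto\prod_{(Q')}\cS_{W_{Q'}}(X^{Q'}),
\]
with the product over the conjugacy classes of perfect subgroups, is an $\cO^{gen}$-normed category with continuous norms. By Lemma \ref{lem:blocks} it is a structure on $\cM^{gen}$, and we restrict it to $\Om$.

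In each factor, both the unit and the zero object are commutative monoids. Hence $R=e_Q\one$ is a commutative monoid. We have $R(G/K)=0$ and $R(G/Q)\neq0$. In a Tambara functor vanishing at $G/K$, however, the ring at $G/Q$ satisfies $1=N_K^Q(1)=N_K^Q(0)=0$.
\end{proof}

For the second construction, let $Q$ be a minimal nonsolvable subgroup of $G$. It is perfect, so its maximal subgroups are self-normalizing in $Q$. Let $B$ be a maximal subgroup of $Q$ whose $Q$-conjugacy class is stable under $N_G(Q)$. Define
\begin{equation}\label{eq:pair}
\begin{aligned}
K\to_mL&\iff K=L,\text{ or }K\le L\text{ and }L\text{ is subconjugate to }Q,\\
K\to_aL&\iff K\to_mL\text{ and }(K,L)\text{ is not conjugate to }(B,Q).
\end{aligned}
\end{equation}
Both are transfer systems; the second is transitive because $B$ is maximal in $Q$. The pair is not compatible, by Lemma \ref{lem:between} with $J=K=B$ and $L=Q$.

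Say that an orbit has \emph{type I} if its stabilizer is conjugate to a proper subgroup of $Q$, \emph{type II} if its stabilizer is conjugate to $Q$, and \emph{type III} otherwise. Let $\cS^{\mathrm{proj}}(X)\subset\cS_G(X)$ consist of the retracts of the objects $eA_Z^{gen}$. These subcategories are preserved by restrictions and norms. The assignment $A_Z\mapsto eA_Z^{gen}$ defines strong symmetric monoidal functors
\[
U\colon\cP(X)\to\cS^{\mathrm{proj}}(X),
\]
compatible with restriction. Over an orbit of type I, $U$ is an equivalence, since all transfers are present and $e$ acts as the identity.

Let $Y$ have type II. By the choice of $B$, there is exactly one orbit over $Y$ whose structure map is not in $\Oa$, up to unique isomorphism. Let $\Psi$ denote geometric fixed points at this orbit. If we regard $G$-sets over $Y$ as $Q$-sets, then $\Psi(eA_Z^{gen})=\ZZ[Z^B]$. The next lemma is also proved in Section \ref{sec:technical}.

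\begin{lem}\label{lem:pairs}
The functor $U$ is faithful. For $Y$ of type II, it lifts to a symmetric monoidal equivalence from $\cP(Y)$ to the category of pairs $(P,E)$, where $P\in\cS^{\mathrm{proj}}(Y)$ and $E$ is a direct summand of the abelian group $\Psi P$. Maps of pairs are the maps preserving these summands, and the tensor product is $(P\bx P',E\otimes E')$. The equivalence sends $A_Z$ to $(eA_Z^{gen},\ZZ[Z^Q])$.
\end{lem}

\begin{proposition}\label{prop:incompatible}
For the incompatible pair \eqref{eq:pair}, the $\Oa$-Mackey functors admit a continuous $\Om$-symmetric monoidal structure.
\end{proposition}
\begin{proof}
We lift the norms of $\cS^{\mathrm{proj}}$ along $U$. It suffices to define $f_\otimes\colon\cP(X)\to\cP(Y)$ when $Y$ is an orbit. If $Y$ has type I, we transport the norm along the equivalence $U$. If $Y$ has type III, then $f$ is a fold map and we use the box product.

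If $Y$ has type II, write $X=X_0\amalg Y\amalg\cdots\amalg Y$, where $X_0$ is the union of the orbits of type I. For an object $(P_0,P_1,\dots,P_r)$ of $\cP(X)$, let $P'\in\cS^{\mathrm{proj}}(Y)$ be the norm of $UP_0$ along $X_0\to Y$. Using Lemma \ref{lem:pairs}, define
\[
f_\otimes(P_0,P_1,\dots,P_r)=(P',\Psi P')\bx P_1\bx\cdots\bx P_r .
\]
In all three cases we have a natural isomorphism $Uf_\otimes\cong f_\otimes U$, and $f_\otimes$ is the box product when $f$ is a fold map.

We claim that the composition and base change isomorphisms of $\cS^{\mathrm{proj}}$ lift to isomorphisms in $\cP$. This can be checked over each orbit of the target, and over an orbit of type I there is nothing to prove.

Consider a composite $X'\to X\to Y$ in $\Om$. If $Y$ has type III, both maps are fold maps, and the claim holds because $U$ is symmetric monoidal. If $Y$ has type II, the iterated norm and the norm of the composite specify the same summand. It is the tensor product of the given summands on the type II orbits of $X'$ with the whole of $\Psi$ of the norm from the type I orbits.

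Now consider base change along a map of orbits $Y'\to Y$, where $Y'$ does not have type I. Either $Y$ has type III, or both orbits have type II. In the first case $f$ is a fold map, and the claim holds because $U$ is compatible with box products and restrictions. In the second case $Y'\to Y$ is an isomorphism, and the construction is invariant under isomorphisms. This proves the claim.

Since $U$ is faithful, the lifts are natural and satisfy all the coherence conditions. So $\cP$ is an $\Om$-normed category extending its box products and restrictions. By (M1), this extends to a continuous structure on $\cM$.
\end{proof}

\begin{example}
Take $G=Q=A_5$ and $B=D_{10}$. Then $\Om$ is complete, and $\Oa$ lacks only the transfers from the conjugates of $D_{10}$ to $A_5$. For a finitely generated free abelian group $P$, the $G$-geometric fixed points of $N_1^GP$ are $P^{\otimes 6}$. For a distributive norm they would be $P$.
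\end{example}

Recall that a \emph{minimal simple group} is a nonabelian finite simple group whose proper subgroups are all solvable. By Thompson \cite[Corollary 1]{Thompson}, each one is isomorphic to a group $\mathrm{PSL}_2(q)$, a Suzuki group $\mathrm{Sz}(q)$, or $\mathrm{PSL}_3(3)$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $G$ is solvable, its only perfect subgroup is trivial, and Theorem \ref{thm:rigid} gives (2)--(4). Suppose $G$ is not solvable. Then (3) and (4) fail for the pair $(\cO^{gen},\cO^{gen})$, by Proposition \ref{prop:blockwise}.

To see that (2) fails, choose a minimal nonsolvable subgroup $Q$. By Proposition \ref{prop:incompatible}, it suffices to find a maximal subgroup $B$ of $Q$ whose conjugacy class is stable under all automorphisms of $Q$. The quotient of $Q$ by its largest solvable normal subgroup is a minimal simple group. In each of the groups on Thompson's list, some Sylow subgroup has a maximal subgroup as its normalizer. For $\mathrm{PSL}_2(q)$ and $\mathrm{Sz}(q)$, take the defining characteristic; the normalizer is a point stabilizer in a doubly transitive action \cite{Suzuki}. For $\mathrm{PSL}_3(3)$, take the prime $13$; the normalizer is the maximal subgroup $13{:}3$ \cite{Atlas}. Let $B$ be the preimage of this normalizer in $Q$. Its class is stable by Sylow's theorem.
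\end{proof}

For minimal simple groups, the construction above accounts for every incompatible pair which carries norms.

\begin{thm}\label{thm:minimal}
Let $G$ be a minimal simple group and $\pair$ any pair.
\begin{enumerate}
\item If no proper subgroup $K$ has $K\to_mG$, then $\cM_\ZZ$ admits a structure if and only if the pair is compatible.
\item Otherwise, $\cM_\ZZ$ admits a structure if and only if $\Oa$ is complete, or is obtained from the complete transfer system by deleting the relations $B\to G$ for one conjugacy class of maximal subgroups $B$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is a case of Theorem \ref{thm:rigid}. The structures in (2) are obtained by restricting those of Theorem \ref{thm:chan} and of Proposition \ref{prop:incompatible}, with $Q=G$, to $\Om$.

Conversely, suppose a structure exists. Intersecting the conjugates of $K$ gives $1\to_mG$, and so $1\to_mL$ for all $L$. For a proper subgroup $L$, the $G$-sets over $G/L$ carry a structure for the solvable group $L$. By Theorem \ref{thm:rigid} and Lemma \ref{lem:between}, $J\to_aL$ for all $J\le L$. Call a proper subgroup $L$ \emph{missing} if $L\to_aG$ fails. By transitivity, a proper subgroup containing a missing subgroup is missing. So it suffices to show that any two missing subgroups are conjugate.

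Let $L$ be missing. Then $(G/J)^L=\emptyset$ for every proper $J$ with $J\to_aG$. By the double coset formula, restriction induces a natural transformation $\Phi^{G/G}\to\Phi^{G/L}$. It is monoidal, being the inclusion $\ZZ[Z^G]\subset\ZZ[Z^L]$ on $A_Z$. Hence it is invertible on dualizable objects.

Let $f\colon G/1\to G/G$. For a finite set $T$, put $C_T=f_\otimes A_{G/1\times T}$. This is the norm of a finite sum of copies of the unit, so it is dualizable. The automorphism group $G$ of $G/1$ acts on $C_T$ through the base change isomorphisms. The map $\theta$ is equivariant for the corresponding action on $\Pi_f(G/1\times T)=\Map(G,T)$. As $L$ is solvable, it is regular by Proposition \ref{prop:step}. We obtain isomorphisms of coalgebras
\[
\Phi^{G/G}C_T\cong\Phi^{G/L}C_T\cong\ZZ[\Map(G/L,T)],
\]
which are $G$-equivariant and natural in $T$. The left side does not involve $L$. If $L'$ is also missing, passing to grouplike elements gives a natural equivariant bijection $\Map(G/L,T)\cong\Map(G/L',T)$. By the Yoneda lemma, $G/L\cong G/L'$ as $G$-sets.
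\end{proof}

\section{Proofs of Technical Lemmas}\label{sec:technical}

It remains to prove the two descriptions of categories used in Section \ref{sec:exotic}. Both are computations with marks.

\begin{proof}[Proof of Lemma \ref{lem:blocks}]
Put $N=N_G(Q)$. The functor $Z\mapsto Z^Q$ preserves pullbacks and disjoint unions. So it induces additive symmetric monoidal functors on span categories, compatible with restriction.

For $Q\le L\le N$, the mark of $x^Q$ at $L/Q$ is the mark of $x$ at $L$. Moreover, $L^\infty$ is conjugate to $Q$ exactly when $L^\infty=Q$, that is, when $L/Q$ is solvable. Hence $e_Q$ is sent to the idempotent $e$ of $W_Q$. For each $G$-set $V$ we obtain a map
\[
e_QA^{gen}(V)\to eA^{gen}(V^Q).
\]
It is injective, since an element of its source is determined by its marks at subgroups $L$ with $L^\infty=Q$. Its target is spanned by the orbits $N/L$ over $V^Q$ with $L^\infty=Q$. For such $L$, the only conjugate of $Q$ inside $L$ is $Q$ itself, so $N/L=(G/L)^Q$. Thus the map is also surjective.

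Taking $V=Z\times_XZ'$ shows that $e_QA_Z^{gen}\mapsto eA^{gen}_{Z^Q}$ is fully faithful. Every $W_Q$-set $Z'$ over $X^Q$ is a summand of $(G\times_NZ')^Q$. So we have an equivalence on retracts of represented functors, and the lemma follows from (M1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pairs}]
For faithfulness, let $\Omega$ be an orbit and let $x\in A_Z(\Omega)$ have vanishing marks at all orbits over $\Omega$ with solvable stabilizer. We must show that $x=0$. In type I, all of its marks vanish. In type III, $x$ is a combination of elements $[h]$ with $h\in Z(\Omega)$, and these are separated by the mark at $G/1$. In type II, the proper transfers in $\Oa$ have mark zero at $B$, because $B$ is maximal. So the mark of $x$ at $B$ is the image of its mark at $Q$ under $\ZZ[Z^Q]\subset\ZZ[Z^B]$, and again all the marks vanish.

Now let $Y$ have type II, and work with $Q$-sets. Maps $A_Z\to A_{Z'}$ carry $\ZZ[Z^Q]$ into $\ZZ[Z'^Q]$, by the same comparison of marks. This gives the lift of $U$ to pairs, and the lift is symmetric monoidal.

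The group $\Hom(eA_Z^{gen},eA_{Z'}^{gen})$ is free on the orbits over $Z\times Z'$ with proper stabilizer. Since $B$ is self-normalizing, the orbits isomorphic to $Q/B$ correspond to the points of $Z^B\times Z'^B$, and $\Psi$ sends them to the matrix units. Since $B$ is maximal, $\Psi$ kills the other basis elements. Passing to retracts, we conclude:
\begin{enumerate}
\item[$(*)$] The functor $\Psi$ is full on $\cS^{\mathrm{proj}}(Y)$, and every map it kills factors through some $eA^{gen}_{V}$ with $V^B=\emptyset$.
\end{enumerate}

To see that the lift is full, it suffices to consider maps from $A_Z$ to $A_{Z'}$ with $Z$ an orbit. If $Z$ has proper stabilizer, both mapping groups are $A^{gen}_{Z'}(Z)$. If $Z$ is a point, a map of pairs is an element $x\in eA^{gen}(Z')$ with $\Psi x=\sum_{z\in Z'^Q}b_zz$. Then $x-\sum b_zU[z]$ is killed by $\Psi$. It is therefore a combination of orbits whose stabilizers are proper and not conjugate to $B$, so it lies in the image of $U$.

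Finally, let $(P,E)$ be a pair. Let $Z$ be a disjoint union of $\operatorname{rank}E$ points and $\operatorname{rank}(\Psi P/E)$ copies of $Q/B$. Choose an isomorphism $\ZZ[Z^B]\cong\Psi P$ carrying $\ZZ[Z^Q]$ onto $E$. By $(*)$, this isomorphism and its inverse lift to maps $a\colon eA_Z^{gen}\to P$ and $b\colon P\to eA^{gen}_Z$, and these are maps of pairs. Again by $(*)$, the map $\id_P-ab$ factors through some $eA^{gen}_V$ with $V^B=\emptyset$. Every map to or from $(eA^{gen}_V,0)$ is a map of pairs. Hence $(P,E)$ is a retract of the image of $A_{Z\amalg V}$. As $\cP(Y)$ is idempotent complete, the lift is essentially surjective.
\end{proof}

\end{document}
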